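\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\A{\mathcal A}
\def\N{\mathcal N}
\def\Q{\mathcal Q}
\def\R{\mathcal R}
\def\V{\mathcal V}
\def\W{\mathcal W}

\title{\textbf{Optimal Detection of Dependence between Sequences with Unknown Insertions and Deletions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two random sequences of length $n$ are either independent, or dependent along an unknown alignment that leaves at most $k$ entries of each unmatched. We determine, up to absolute constants, the weakest dependence that can be detected uniformly over alignments. For Gaussian and finite-alphabet data with $k\le n/2$, the boundary is $n\kappa\asymp k/\log k$, where $\kappa$ is the $\chi^2$-information of a matched pair, and a polynomial-time test attains it. The boundary extends to $k>n/2$: a common subsequence planted in two random words over $m$ letters becomes detectable at length of order $n/\sqrt{m\log n}$. For $p$-dimensional Gaussian sequences with an unknown vector $\rho$ of correlations, the boundary is $n|\rho|_2^2\asymp k/\log(2+k/p)+\sqrt{pk}$.
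\end{abstract}

\section{Introduction}

Deciding whether two unsynchronized sequences are related is a basic task in several fields. In biology, homologous sequences differ by insertions and deletions as well as substitutions \citep{HL96}. In communication, a receiver may lose symbols at unknown positions \citep{GL20}. In text watermarking, an edited document must be compared with a random key \citep{K24}. This paper determines how much dependence such a decision requires when the positions of the edits are fixed but arbitrary.

Much of the literature concerns the best alignment score. Its behavior for independent sequences is studied by \citet{AW94}, \citet{DKZ94} and \citet{SY00}. The limit of detectable similarity is investigated by \citet{HL96} and \citet{DHL00}, using scaling arguments and randomly placed edits. Rigorous tests for random edits appear in the trace reconstruction algorithm of \citet{HPPZ18} and in the random subsequence model of \citet{JP26}. \citet{GL20} allow arbitrary deletion positions, but the transmitted words are theirs to design. We know of no earlier result that identifies the detection boundary for arbitrary insertions and deletions.

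The closest statistical problem is the detection of a directed lattice path with elevated mean $\mu$ in independent Gaussian noise. \citet{ACHZ08} prove that detection is possible if $\mu^2\gg1/\log n$ and impossible if $\mu^2\ll1/(\log^2n\log\log n)$. \citet{CZ18} extend the upper bound to an unknown starting point with polynomial statistics. Those results do not cover alignments. The $n^2$ comparison scores of two sequences are functions of only $2n$ observations, and an alignment can make long jumps. The two lattice bounds also differ by more than a logarithmic factor.

We obtain matching bounds for alignments. Theorem \ref{thm_upper} gives a test, and Theorem \ref{thm_lower} gives a lower bound for every joint law of a matched pair. Together they identify the boundary for Gaussian and finite-alphabet data (Corollary \ref{cor_boundary}). In particular, when a fixed fraction of the entries is edited, the critical correlation is of order $(\log n)^{-1/2}$. Theorem \ref{thm_high} gives the boundary in every dimension when the coordinatewise correlations are also unknown.

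\textit{Roadmap.} Section \ref{sec_known} treats a known joint law, and Section \ref{sec_high} treats unknown correlations. Section \ref{sec_app} applies the results to random words. All theorems are proved in the Appendix.

\textit{Notation.} Write $[n]=\{1,\ldots,n\}$. The Euclidean norm is $|\cdot|_2$, and $\|Z\|_r=(\EE|Z|^r)^{1/r}$. The letters $c,C$ denote positive absolute constants whose values may change, and $a\asymp b$ means $cb\le a\le Cb$. For a point $(i,j)\in[n]^2$, we call $i$ its row, $j$ its column and $j-i$ its offset.

\section{Testing Dependence under an Unknown Alignment}\label{sec_known}

Let $P$ be the law of a pair $(X,Y)$, with marginals $P_X,P_Y$ and density $\Lambda$ with respect to $P_X\otimes P_Y$. Its $\chi^2$-information
$$\kappa=\int(\Lambda-1)^2\,d(P_X\otimes P_Y)$$
is assumed finite. We observe $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_n$.

\begin{definition}[Alignment]
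An alignment is a subset of $[n]^2$ whose points can be listed so that both coordinates strictly increase. For $1\le k<n$, let $\A_{n,k}$ be the class of alignments with at least $s=n-k$ points.
\end{definition}

Under $\PP_\pi$, the pairs $(X_i,Y_j)$ with $(i,j)\in\pi$ have law $P$, and the unmatched entries have laws $P_X$ and $P_Y$. All these pairs and single entries are independent. Put $\PP_0=\PP_\emptyset$. We test $\PP_0$ against $\{\PP_\pi:\pi\in\A_{n,k}\}$, and the risk of a test $\varphi$ is
$$\R(\varphi)=\PP_0(\varphi=1)+\max_{\pi\in\A_{n,k}}\PP_\pi(\varphi=0).$$
Let $\R^*=\inf_\varphi\R(\varphi)$. The results are stated in terms of
$$\delta=\frac ks,\qquad D=\delta(2+\delta)=\frac{n^2-s^2}{s^2},\qquad k_*=\min(k,s),\qquad L=\log k_*.$$
If $k\le n/2$, then $2k/n\le D\le6k/n$ and $L=\log k$.

\subsection{Polynomial Window Statistics}

A \emph{score} is a function $f$ of norm one in $L^2(P_X\otimes P_Y)$ whose integral in either argument is zero. Its signal is $\mu=\int f\,dP$. The largest signal is $\sqrt\kappa$, attained by $f=(\Lambda-1)/\sqrt\kappa$. For an alignment $\gamma$, write $f_\gamma=\prod_{(i,j)\in\gamma}f(X_i,Y_j)$.

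The statistic has two positive integer parameters, a number of segments $B$ and an order $q$. Set
$$T=\lfloor s/B\rfloor,\qquad F=\lceil4k/B\rceil,\qquad W=T+F,\qquad L_B=\log(k_*/B).$$

\begin{definition}[Windows and admissible sequences]
For integers $a,b$, define
$$\W_{a,b}=\{(i,j)\in[n]^2:\ aW\le i<(a+2)W,\ (b-1)F\le j-i<(b+2)F\}.$$
A sequence of nonempty windows $\W_{a_1,b_1},\ldots,\W_{a_m,b_m}$ is admissible if
$$0\le a_1<\cdots<a_m\le2B,\qquad \sum_{h=1}^m|b_h-b_{h-1}|\le2B\quad(b_0=0),$$
and every point of each window is strictly smaller, in both coordinates, than every point of the next.
\end{definition}

Let $r_0=\lceil s/k_*\rceil$. A step of $u$ rows and $v$ columns receives the weight
$$K(u,v)=\Big(r_0+\frac{u+v}{2+\delta}+\frac{|u-v|}{\delta}\Big)^{-1}.$$
Let $K(\gamma)$ be the product of these weights over the consecutive steps of $\gamma$. We define
\begin{equation}\label{eq_Z}
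Z_\W=\frac{1}{25T\sqrt D\,(6DL_B)^{q/2}}\sum_{\gamma\subset\W,\ |\gamma|=q+1}K(\gamma)f_\gamma,
\qquad
\Q=\max\sum_{h=1}^m|Z_{\W_h}|,
\end{equation}
where $\gamma$ ranges over alignments and the maximum is over admissible sequences $\W_1,\ldots,\W_m$ of any length. Multilinear forms with inverse-distance weights come from the directed polymer literature \citep{L10,BL17}. The kernel above adapts them to a budget of $k$ insertions and deletions.

\begin{remark}[Computation]
The sum defining $Z_\W$ follows from $q$ rounds of a recursion on the last point of $\gamma$. The maximum $\Q$ follows from a dynamic program whose state is the last window and the part of the budget $2B$ already used. Both take polynomially many operations.
\end{remark}

\subsection{Power of the Test}

We need one condition on the score.

\begin{assumption}[Moment comparison]\label{asm}
There is $H\ge1$ such that, under every $\PP_\pi$, every polynomial $Z$ of degree at most $d$ in the variables $f(X_i,Y_j)$ satisfies $\|Z\|_4\le H^d\|Z\|_2<\infty$.
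\end{assumption}

By Lemma \ref{lem_hyper}, a bilinear score of Gaussian vectors satisfies this with $H=3$ in every dimension. On finite alphabets every score satisfies it with $H=3\alpha^{-1/2}$, where $\alpha$ is the smallest positive atom of $P$.

\begin{theorem}[Detection]\label{thm_upper}
There is an absolute constant $C$ with the following property. Suppose that $k_*\ge C$, that Assumption \ref{asm} holds with $\log(Hn/s)\le\sqrt L/20$, and that
$$\mu\ge C\sqrt{D/L}.$$
Take $B=\lfloor\sqrt{k_*}\rfloor$ and $q=\lceil\sqrt L\rceil$. Then the test that rejects when $\Q>Be^{\sqrt L/2}$ has risk at most $e^{-\sqrt L/3}$.
\end{theorem}

\begin{remark}[Origin of the logarithm]
Each dyadic range of step lengths contributes about equally to \eqref{eq_Z}, and there are order $L$ such ranges. Raising $q$ by one multiplies our bound on the mean of the unnormalized sum by order $\mu L$. It multiplies our bound on the null standard deviation by order $\sqrt{DL}$. Their ratio therefore grows geometrically once $\mu^2L/D$ is large.
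\end{remark}

\subsection{Minimax Lower Bound}

The converse requires no moment comparison.

\begin{theorem}[Impossibility]\label{thm_lower}
There are absolute constants $c,C$ such that, for every $P$ and $k_*\ge8$, the condition $\kappa\le cD/L$ implies
$$\R^*\ge1-C\sqrt{\kappa/D}.$$
\end{theorem}

\begin{corollary}[Detection boundary]\label{cor_boundary}
There are absolute constants $c,C$ such that the following holds as $k_*\to\infty$, with $P$ allowed to vary. Suppose that either
\begin{itemize}
\item[(i)] the alphabets are finite and every positive atom of $P$ is at least $e^{-\sqrt L/40}$, or
\item[(ii)] $P$ is Gaussian, of any dimension, and $D\le cL$.
\end{itemize}
Then $\R^*\to0$ if $\kappa\ge CD/L$, and $\R^*\to1$ if $\kappa\le cD/L$. For $k\le n/2$ the boundary is thus $n\kappa\asymp k/\log k$.
\end{corollary}

\begin{remark}[Comparison with a union bound]
For $k\le n/2$, the usual union bound for the best alignment score runs over $\binom nk^2$ alignments. It requires $n\mu^2$ to be of order $k\log(en/k)$. Theorem \ref{thm_upper} lowers this requirement by the factor $\log k\cdot\log(en/k)$.
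\end{remark}

\section{High-Dimensional Sequences with Unknown Correlations}\label{sec_high}

Now let $X_i,Y_j$ be standard Gaussian vectors in $\RR^p$. In a matched pair, the $p$ coordinate pairs are independent and have unknown correlations $\rho=(\rho_1,\ldots,\rho_p)\in(-1,1)^p$. Let $\R_p^*(\tau)$ be the minimax risk when the alternative ranges over all $\pi\in\A_{n,k}$ and all $\rho$ with $n|\rho|_2^2\ge\tau$. Throughout this section, $n\ge4$ and $1\le k\le n/2$.

\subsection{Two Scan Statistics}

When $k/p$ is large, we use \eqref{eq_Z} with the scores $f_v(x,y)=\sum_{l=1}^pv_lx_ly_l$, where $v$ ranges over a net of the unit sphere. For a given score, let $\N(z)$ be the largest length of an admissible sequence all of whose windows satisfy $|Z_\W|\ge z$. We reject if $\N(z)$ is large for some $v$.

When $k/p$ is bounded, we aggregate squares across coordinates and then maximize, as in the change-point statistics of \citet{ZSJL10} and \citet{LCWW22}. Divide the rows into consecutive blocks of length $\lceil n/(8k)\rceil$, the last possibly shorter. A block is \emph{clean} for $\pi$ if all its rows are matched with the same offset. Let $\gamma(\pi)$ consist of the points of $\pi$ in clean blocks, and put $\Gamma=\{\gamma(\pi):\pi\in\A_{n,k}\}$. The statistic is
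$$\Q^\diamond=\max_{\gamma\in\Gamma}\sum_{l=1}^p\big(S_l(\gamma)^2-1\big),\qquad S_l(\gamma)=|\gamma|^{-1/2}\sum_{(i,j)\in\gamma}\operatorname{sign}(X_{i,l}Y_{j,l}).$$

\subsection{Detection Boundary in Every Dimension}

\begin{theorem}[Unknown correlations]\label{thm_high}
Let
$$\tau_*=\frac{k}{\log(2+k/p)}+\sqrt{pk}.$$
For every $\varepsilon\in(0,1)$ there are $c_\varepsilon,C_\varepsilon>0$, independent of $n,k,p$, such that
$$\R_p^*(C_\varepsilon\tau_*)\le\varepsilon\qquad\text{and}\qquad\R_p^*(c_\varepsilon\tau_*)\ge1-\varepsilon.$$
\end{theorem}

\begin{remark}[Comparison with Corollary \ref{cor_boundary}]
If $p\le k^\beta$ for a fixed $\beta<1$, not knowing $\rho$ costs only a constant factor. The logarithmic gain disappears as $p$ approaches $k$. For larger $p$ the boundary is $\sqrt{pk}$.
\end{remark}

\begin{remark}[Scope]
We identify orders and not exact constants, and the constants in the proofs are too large for practical calibration. The tests of this section, unlike $\Q$, involve exponentially large searches. The lower bounds use edits in both sequences and offsets with unbounded increments. They do not cover deletions alone, or the lattice paths of \citet{ACHZ08}.
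\end{remark}

\section{Application to Random Words}\label{sec_app}

Let all letters be uniform on an alphabet of size $m$, where $2\le m\le e^{\sqrt{\log n}/50}$. Suppose that a matched letter is copied with probability $\vartheta$ and is otherwise drawn afresh. Then $\kappa=\vartheta^2(m-1)$.

For fixed $m$ and a fixed edit fraction $k/n\in(0,1)$, Corollary \ref{cor_boundary} shows that the critical copying probability is of order $(\log n)^{-1/2}$.

For $\vartheta=1$, the alternative plants a common subsequence of length at least $s$ at unknown positions. If $s\asymp n/\sqrt{m\log n}$, then $L\sim\log n$ and $D\sim n^2/s^2$. Since the alternative shrinks as $s$ grows, Corollary \ref{cor_boundary} gives
$$\R^*\to0\ \text{ if }\ s\ge\frac{Cn}{\sqrt{m\log n}},\qquad\quad\R^*\to1\ \text{ if }\ s\le\frac{cn}{\sqrt{m\log n}}.$$
For fixed $m$, a planted subsequence of length $o(n)$ is therefore detectable, although independent words already share subsequences of linear length.

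\appendix
\section{Technical Proofs}

\subsection{Auxiliary Lemmas}

The first lemma is the order-preserving case of the cycle decomposition used for unknown permutations; see, for example, \citet{EH23}.

\begin{lemma}[Products along two alignments]\label{lem_product}
Let $g,g'\in L^2(P_X\otimes P_Y)$. Suppose that integrating out either argument gives the constant $a$ for $g$ and the constant $a'$ for $g'$. For alignments $\gamma,\gamma'$, with $0^0=1$,
$$\EE_0[g_\gamma g'_{\gamma'}]=\langle g,g'\rangle^{|\gamma\cap\gamma'|}\,a^{|\gamma\setminus\gamma'|}\,(a')^{|\gamma'\setminus\gamma|}.$$
\end{lemma}

\begin{proof}
The product is integrable by Cauchy--Schwarz. View $\gamma$ and $\gamma'$ as matchings between rows and columns. Their union consists of disjoint paths and cycles. On a cycle, both matchings are increasing bijections between the same two finite sets, so they coincide. Every cycle is therefore a doubled edge, and it contributes $\langle g,g'\rangle$. On a path, integrate out an end vertex repeatedly. Each edge contributes $a$ or $a'$.
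\end{proof}

Since $d\PP_\pi/d\PP_0=\Lambda_\pi$, the lemma gives
\begin{equation}\label{eq_three}
\EE_0[f_\gamma f_{\gamma'}]=\mathbf 1_{\gamma=\gamma'},\qquad
\EE_\pi f_\gamma=\mu^{|\gamma|}\mathbf 1_{\gamma\subset\pi},\qquad
\EE_0[\Lambda_\pi\Lambda_{\pi'}]=(1+\kappa)^{|\pi\cap\pi'|}.
\end{equation}

\begin{lemma}[Hypercontractivity]\label{lem_hyper}
(i) A polynomial $Z$ of degree at most $r$ in jointly Gaussian variables satisfies $\|Z\|_4\le3^{r/2}\|Z\|_2$.

(ii) Consider independent finitely valued variables whose atoms are all at least $\alpha$. If $Z$ is a sum of functions that each depend on at most $r$ of them, then $\|Z\|_4\le(\sqrt3\,\alpha^{-1/4})^r\|Z\|_2$.
\end{lemma}

See \citet[Chapter 5]{J97} and \citet[Chapter 10]{OD14}. Taking $r=2d$ gives the values of $H$ stated after Assumption \ref{asm}. By H\"older's inequality, $\|Z\|_2^3\le\|Z\|_1\|Z\|_4^2$, so that assumption implies
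\begin{equation}\label{eq_L1}
\EE_\pi Z_\W^2\le H^{4(q+1)}(\EE_\pi|Z_\W|)^2.
\end{equation}

We also use the standard second moment bound \citep{IS03}. If a mixture of alternatives has density $\bar\Lambda$ with respect to $\PP_0$, then every test has risk at least
\begin{equation}\label{eq_second}
1-\tfrac12\EE_0|\bar\Lambda-1|\ge1-\tfrac12(\EE_0\bar\Lambda^2-1)^{1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm_upper}}

We first bound the statistics under the null. We then find, for each alignment, many independent windows with a large mean. Both lemmas assume $L_B\ge10$ and $1\le q\le L_B$. In that case $T\ge s/(2B)$ and $F\le5k/B$, and consequently
\begin{equation}\label{eq_sizes}
F\le10\delta T,\qquad \frac n{2B}\le W\le10(1+\delta)T,\qquad \frac{e^{L_B}}4\le\frac T{r_0}\le e^{L_B}.
\end{equation}

\begin{lemma}[Null bounds]\label{lem_null}
For $z>0$ and integers $m\ge1$,
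$$\PP_0(\N(z)\ge m)\le\Big(\frac{15B}{mz}\Big)^{2m}.$$
Moreover, $\EE_0\Q\le CB\log(2B)$.
\end{lemma}

\begin{proof}
A step inside a window has $u<2W$ and $|u-v|<3F$, so $u+v\le7W$. Fix $u+v$ and put $x=r_0+(u+v)/(2+\delta)\ge1/\delta$. The sum of $K(u,v)^2$ over $u-v$ is at most $x^{-2}+2\delta/x\le3\delta/x$. Summing over $u+v$ and using \eqref{eq_sizes}, we obtain
$$\sum_{u+v\le7W}K(u,v)^2\le3D\log\Big(1+\frac{7W}{(2+\delta)r_0}\Big)\le3D\log(1+70e^{L_B})\le6DL_B.$$
A window has at most $6WF\le600DT^2$ points. The orthogonality in \eqref{eq_three} now gives $\EE_0Z_\W^2\le1$.

An admissible sequence has length $m\le3B$. The number of sequences of length $m$ is at most
$$\binom{2B+1}m\,2^m\binom{2B+m}m\le(15B/m)^{2m}.$$
Their windows use disjoint rows and columns, so their statistics are independent under $\PP_0$. Also, subsequences of admissible sequences are admissible. Chebyshev's inequality and a union bound prove the first claim.

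For the second claim we integrate over levels, as in last passage percolation \citep{M04}. Put $y=30B/z$. The first claim bounds $\PP_0(\N(z)\ge m)$ by $(y/(2m))^{2m}$, and summing over $m$ gives $\EE_0\N(z)\le2\min(y,y^2)$. Since $\Q\le\int_0^\infty\N(z)\,dz$ and $\N(z)\le3B$,
$$\EE_0\Q\le3B+60B\log(30B)+60B.\qedhere$$
\end{proof}

\begin{lemma}[Windows carrying signal]\label{lem_signal}
Let $\mu>0$ and $A=\mu\sqrt{L_B/(50000D)}$. For every $\pi\in\A_{n,k}$ there is an admissible sequence of $B'\ge Bs/(162n)$ windows whose statistics are independent under $\PP_\pi$ and satisfy
$$\EE_\pi Z_\W\ge A^{q+1}/\sqrt{L_B}.$$
\end{lemma}

\begin{proof}
\emph{Choice of windows.} List the points of $\pi$ as $(i_t,j_t)$, $t\ge1$, and put $(i_0,j_0)=(0,0)$. Let
$$e_t=(i_{t+1}-i_t-1)+(j_{t+1}-j_t-1).$$
Then $\sum_te_t\le2k$, and the offset changes by at most $e_t$ at step $t$. Divide the first $BT$ points into $B$ consecutive segments of $T$ points. Call a segment good if the sum of $e_t$ over its internal steps is at most $F$. At least $B/2$ segments are good.

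If a good segment starts at $(i,j)$, it lies in $\W_{a,b}$ with $a=\lfloor i/W\rfloor\le2B$ and $b=\lfloor(j-i)/F\rfloor$. Every point of this window differs from $(i,j)$ by less than $4W$ in each coordinate.

Keep every $\lceil8W/T\rceil$-th good segment, beginning with the first. Since $\lceil8W/T\rceil\le81n/s$, at least $Bs/(162n)$ segments remain. Their starting points are at least $8W$ steps of $\pi$ apart. Hence a point of $\pi$ strictly separates any two consecutive selected windows in both coordinates. No matched pair crosses such a point, so the selected statistics are independent. Finally, $\sum_h|b_h-b_{h-1}|\le2k/F+B\le2B$, so the sequence is admissible.

\emph{The mean.} Number the points of a good segment $1,\ldots,T$. Put $r_*=\lfloor T/(2q)\rfloor$. By \eqref{eq_sizes},
$$\Upsilon:=\sum_{r=r_0}^{r_*}\frac1r\ge L_B-\log(8q)\ge L_B/2.$$
Choose $t_0$ uniformly from $[\lceil T/2\rceil]$. Independently choose $r_1,\ldots,r_q$, each with probabilities $1/(\Upsilon r)$ on $\{r_0,\ldots,r_*\}$. The points numbered $t_0,t_0+r_1,\ldots,t_0+r_1+\cdots+r_q$ form an alignment inside the segment.

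Let $K_h$ be the weight of its $h$-th step $(u,v)$, and let $E_h$ be the sum of the $e_t$ along that step. Then $u+v=2r_h+E_h$ and $|u-v|\le E_h$, so
$$1/K_h\le2r_h+2E_h/\delta.$$
Given $r_1,\ldots,r_q$, each $e_t$ enters $E_h$ for at most $r_h$ values of $t_0$. The conditional mean of $E_h$ is therefore at most $2r_hF/T\le20\delta r_h$. It follows that $\EE[1/(r_hK_h)]\le42$. Two applications of Jensen's inequality give
$$\EE\prod_{h=1}^qr_hK_h\ge\exp\Big(-\sum_{h=1}^q\EE\log\frac1{r_hK_h}\Big)\ge42^{-q}.$$
Thus the alignments of $q+1$ points in the segment have total weight at least
$$\lceil T/2\rceil\,\Upsilon^q\,\EE\prod_{h=1}^qr_hK_h\ge\frac T2\Big(\frac{L_B}{84}\Big)^q.$$
By \eqref{eq_three}, all other terms of $Z_\W$ have nonnegative mean. Hence
$$\EE_\pi Z_\W\ge\frac{\mu}{50\sqrt D}\Big(\frac{\mu^2L_B}{6\cdot84^2D}\Big)^{q/2}\ge\frac{A^{q+1}}{\sqrt{L_B}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
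Here $L/2\le L_B\le L$. If the constant in the theorem is large enough, both lemmas apply and $A\ge e$. By Lemma \ref{lem_null} and Markov's inequality, the type I error is at most $CLe^{-\sqrt L/2}$.

Fix $\pi$ and take the windows of Lemma \ref{lem_signal}. The variables $|Z_\W|/\EE_\pi|Z_\W|$ are independent with mean one. By \eqref{eq_L1} and Chebyshev's inequality, their sum is below $B'/2$ with probability at most
$$\frac{4H^{4(q+1)}}{B'}\le\frac{648\,(Hn/s)^{4(q+1)}}B\le\frac{648\,e^{(L+2\sqrt L)/5}}B\le e^{-L/4}$$
for large $L$. Outside this event,
$$\Q\ge\frac{B'e^{\sqrt L}}{2\sqrt L}\ge\frac{Be^{19\sqrt L/20}}{324\sqrt L}>Be^{\sqrt L/2}.$$
For large $L$, the two errors sum to at most $e^{-\sqrt L/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_lower}}

By \eqref{eq_three} and \eqref{eq_second}, we need a random alignment that rarely meets an independent copy. Following \citet{HM98} and \citet{ACHZ08}, we perturb its slope at every dyadic scale. Their perturbations have bounded sum. Ours have only bounded sum of squares, as in the matching lower bound of \citet{AKT84}. We control the intersections by successive Gaussian conditioning \citep{B73}. The parameter $G$ below is needed only for Theorem \ref{thm_high}.

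\begin{lemma}[Random offsets]\label{lem_offset}
Let $G,M\ge1$ be integers and $J=\lfloor\log_2M\rfloor$. There is a random integer sequence $o(0)=0,o(1),\ldots,o(GM)$ whose total variation $V$ satisfies $\EE V\le4GM$, with the following property. If $o'$ is an independent copy and $N=\#\{t\in[GM]:o(t)=o'(t)\}$, then for $0<\lambda\le1/(80(J+1))$,
$$\EE(1+\lambda)^N\le2e^{16\pi\lambda^2G}.$$
When $G=1$, also $\EE(1+\lambda)^N\le1+2\lambda$.
\end{lemma}

\begin{proof}
\emph{Construction.} Let all $U_g$ and $\xi_{g,l,x}$ be independent standard normal variables. Divide $[GM]$ into $G$ groups of $M$ points. For $g\in[G]$ and $t\in[M]$, define
$$h_{g,l}(t)=2^{-l/2}\sum_{x\in\ZZ}\xi_{g,l,x}\,(2^l-|t-x|)_+,$$
$$h\big((g-1)M+t\big)=M\sum_{g'\le g}U_{g'}+\frac1{\sqrt{2(J+1)}}\sum_{l=0}^Jh_{g,l}(t),$$
and put $o=\lfloor h\rfloor$. With $r=2^l$, the stationary process $h_{g,l}$ has three properties.
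\begin{itemize}
\item[(a)] Its restrictions to two sets at distance at least $2r-1$ are independent.
\item[(b)] Its variance is $(2r^2+1)/3$, and its unit increments have variance $2$.
\item[(c)] If $|t-u|\ge d$ for an integer $1\le d\le r/2$, then $\operatorname{Var}(h_{g,l}(t)\mid h_{g,l}(u))\ge d^2/4$.
\end{itemize}
The first two follow directly from the definition. For (c), the two tent functions differ by at least $d$ at $r-d+1$ or more integers, so the increment has variance at least $d^2/2$. Since the correlation is nonnegative, the conditional variance is at least half the variance of the increment.

By (b), increments of $h$ within a group have variance one. The increment entering a group has variance at most $2M^2$. Rounding adds at most one to each increment, so $\EE V\le4GM$.

\emph{Reduction to conditional variances.} We have
$$\EE(1+\lambda)^N=\sum_{S\subset[GM]}\lambda^{|S|}\,\PP(o=o'\text{ on }S).$$
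Remove the points of $S$ in any order. Let $v_t$ be the conditional variance of $h(t)$ given the values of $h$ at the points remaining after $t$ is removed. The event $o(t)=o'(t)$ implies $|h(t)-h'(t)|<1$, and $h-h'$ has the law of $\sqrt2h$. Bounding the conditional densities gives
\begin{equation}\label{eq_density}
\PP(o=o'\text{ on }S)\le\prod_{t\in S}v_t^{-1/2}.
\end{equation}
Conditioning on each independent component of $h$ separately can only decrease $v_t$. We may therefore bound $v_t$ below by adding the conditional variances of the components.

\emph{Removal within a group.} Suppose that $S$ meets a group in $t_1<\cdots<t_m$. Give gap $i\in[m-1]$ the level $l_i=\lfloor\log_2(t_{i+1}-t_i)\rfloor$. Build a binary search tree on $[m-1]$: its root is the leftmost index of largest level, and the two subtrees are built in the same way. Let $l_i^+$ be the level of the parent of $i$, with $l_i^+=J$ at the root. Put $\Delta_i=l_i^+-l_i\in\{0,\ldots,J\}$.

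Delete leaves one at a time, and remove the point $t_{i+1}$ when node $i$ is deleted. At that moment let $u$ be the preceding remaining point. Then $t_{i+1}-u\ge2^{l_i}$. The remaining nodes immediately before and after a leaf are its ancestors, so their levels are at least $l_i^+$. Hence every other remaining point of the group is at distance at least $2^{l_i^+}$ from $\{u,t_{i+1}\}$.

By (a) and (b), the component with $l=\max(l_i-1,0)$ has conditional variance at least $4^{l_i}/6$ at $t_{i+1}$. By (a) and (c), each component with $l_i<l<l_i^+$ has conditional variance at least $4^{l_i}/4$. These bounds sum to at least $4^{l_i}(1+\Delta_i)/12$, so
\begin{equation}\label{eq_var}
v_{t_{i+1}}^{-1/2}\le\sqrt{24(J+1)}\;2^{-l_i}(1+\Delta_i)^{-1/2}.
\end{equation}

Now sum the product of the bounds \eqref{eq_var} over all gaps, with $m$ and $t_1$ fixed. A level $l$ contains $2^l$ gap lengths. There are at most $4^{m-1}$ trees, and a tree together with the $\Delta_i$ determines the levels. Also $\sum_{\Delta=0}^J(1+\Delta)^{-1/2}\le2\sqrt{J+1}$. The sum is therefore at most $(40(J+1))^{m-1}$. After multiplication by $\lambda^m$ and summation over $m$ and $t_1$, it is at most $2\lambda M$.

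\emph{Removal across groups.} One point now remains in each occupied group $g_1<\cdots<g_j$. Remove these from right to left. With $g_0=0$, the variables $U_g$ give $v_t\ge M^2(g_i-g_{i-1})$ in group $g_i$. By \eqref{eq_density},
$$\EE(1+\lambda)^N\le1+\sum_{j\ge1}(2\lambda)^j\sum_{1\le g_1<\cdots<g_j\le G}\ \prod_{i=1}^j(g_i-g_{i-1})^{-1/2}.$$
For $G=1$ the right side is $1+2\lambda$. In general put $\theta=16\pi\lambda^2$. The inner sum is at most
$$e^{\theta G}\Big(\sum_{g\ge1}e^{-\theta g}g^{-1/2}\Big)^j\le e^{\theta G}(\pi/\theta)^{j/2}=e^{\theta G}(4\lambda)^{-j}.$$
Summing over $j$ completes the proof.
\end{proof}

\begin{lemma}[A prior on alignments]\label{lem_prior}
Suppose that $k/16\le GM\le k/8$, and let $w=\lceil n/(GM)\rceil\le32n/k$. There is a distribution on $\A_{n,k}$ such that two independent draws $\pi,\pi'$ satisfy
$$\EE\Psi(|\pi\cap\pi'|)-1\le4\big(\EE\Psi(wN)-1\big)$$
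for every nondecreasing $\Psi\ge1$, where $N$ is as in Lemma \ref{lem_offset}.
\end{lemma}

\begin{proof}
Put $y(i)=i+o(\lceil i/w\rceil)$ for $0\le i\le n$. Call $i\ge1$ a record if $y(i)>y(i')$ for all $0\le i'<i$. Let $\pi$ consist of the points $(i,y(i))$ at records with $y(i)\le n$. This is an alignment.

Let $V_+$ and $V_-$ be the upward and downward variations of $y(i)-i$. If there are $R$ records, then
$$n+V_+-V_-=y(n)\le\max_iy(i)\le R+V_+.$$
Thus $R\ge n-V_-$. Records have distinct values, all at most $n+V_+$, so at most $V_+$ of them are discarded. Hence $|\pi|\ge n-V$.

Condition on $V\le8GM$. This event has probability at least $1/2$ and ensures $\pi\in\A_{n,k}$. Finally, $|\pi\cap\pi'|\le wN$, and conditioning both copies increases the mean of a nonnegative variable by at most a factor of four.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
First let $k\le n/2$. Take $G=1$ and $M=\lfloor k/8\rfloor$, so that $J+1\le2L$. Since $D\le6k/n$, we have $\kappa w\le192\kappa/D$. For small enough $c$,
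$$\lambda:=(1+\kappa)^w-1\le384\kappa/D\le\frac1{80(J+1)}.$$
Lemmas \ref{lem_offset} and \ref{lem_prior} give
\begin{equation}\label{eq_chi}
\EE(1+\kappa)^{|\pi\cap\pi'|}-1\le8\lambda\le C\kappa/D.
\end{equation}

Now let $k>n/2$, and put $v=\lfloor n/(2s)\rfloor\ge n/(4s)$. Draw an alignment from the prior just constructed on $\A_{2s,s}$. Replace each of its points $(i,j)$, independently, by a uniform integer point of $((i-1)v,iv]\times((j-1)v,jv]$. The result belongs to $\A_{n,k}$.

A point shared by two coarse alignments remains shared with probability $v^{-2}$. The left side of \eqref{eq_chi} therefore equals the same expression for the coarse prior, with $\kappa$ replaced by $\kappa/v^2\le16\kappa/D$. The coarse problem has the same $L$, and its value of $D$ is $3$. After decreasing $c$, the first case yields the bound $C\kappa/D$ again. In both cases, \eqref{eq_three} and \eqref{eq_second} finish the proof.
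\end{proof}

\subsection{Proof of Corollary \ref{cor_boundary}}

The lower bound is Theorem \ref{thm_lower}. For the upper bound we verify the conditions of Theorem \ref{thm_upper}.

In case (i), use $f=(\Lambda-1)/\sqrt\kappa$ and let $\alpha$ be the smallest positive atom. Since $P(x,y)\le P_Y(y)$, we have $1+\kappa\le\sum_{x,y}P(x,y)/P_X(x)\le1/\alpha$. The condition $\kappa\ge D/L$ then gives $n^2/s^2=1+D\le L/\alpha$. Hence $Hn/s\le3\sqrt L/\alpha\le e^{\sqrt L/20}$ for large $L$.

In case (ii), pass to canonical coordinates with canonical correlations $\rho_l$, so that $1+\kappa=\prod_l(1-\rho_l^2)^{-1}$. The score $\sum_l\rho_lx_ly_l/|\rho|_2$ has $\mu=|\rho|_2$ and $H=3$. If $|\rho|_2^2\le1/2$, then $\kappa\le2|\rho|_2^2$. Thus $\mu^2\ge\min(\kappa,1)/2$ in all cases. This exceeds the required multiple of $D/L$ when $C$ is large and $c$ is small. Finally, $n/s\le\sqrt{1+cL}$. \qed

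\subsection{Proof of Theorem \ref{thm_high}}

We analyze the two statistics separately and then apply Lemma \ref{lem_offset} with several groups.

\begin{proof}[Upper bound when $k/p\ge K_\varepsilon$]
Here $K_\varepsilon$ is a large constant. Take $B=\lceil\sqrt{pk}\rceil$, so that $L_B\asymp\log(2+k/p)$ and $B\ge pe^{L_B}$. Set
$$q=\lceil\log L_B\rceil,\qquad z=\frac{e^{6(q+1)}}{2\sqrt{L_B}},\qquad\eta=\frac{e^{-5(q+1)}}4,\qquad m=\Big\lceil\frac{\eta B}{648}\Big\rceil.$$
Then $\eta z\ge\sqrt{L_B}/8$ and $\eta B/p\ge ce^{L_B}L_B^{-5}$. Both quantities tend to infinity with $k/p$.

Let $\V$ be a $1$-net of the unit sphere of $\RR^p$ with at most $3^p$ points. Reject if $\N(z)\ge m$ for at least one score $f_v$, $v\in\V$. By Lemma \ref{lem_null}, the type I error is at most $3^p(C/(\eta z))^{2m}$. This is below $\varepsilon/2$ for large $K_\varepsilon$.

Under an alternative, some $v\in\V$ has signal $\mu=\langle v,\rho\rangle\ge|\rho|_2/2$. Since $D\le6k/n$, a large $C_\varepsilon$ ensures $A\ge e^6$ in Lemma \ref{lem_signal}. That lemma supplies at least $B/324$ independent windows with $\EE_\pi|Z_\W|\ge2z$. By the Paley--Zygmund inequality and \eqref{eq_L1} with $H=3$, each has $|Z_\W|\ge z$ with probability at least $81^{-(q+1)}/4\ge\eta$. Chernoff's bound shows that the type II error is at most $e^{-c\eta B}\le\varepsilon/2$.
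\end{proof}

\begin{proof}[Upper bound when $k/p<K_\varepsilon$]
Every $\gamma\in\Gamma$ has at least $n/2$ points. This is immediate if the blocks have length one. Otherwise their length is at most $n/(4k)$. A block that is not clean contains an unmatched row, or two consecutive rows whose partners enclose an unmatched column. At most $2k$ blocks are therefore not clean, and they cover at most $n/2$ rows.

There are at most $8k$ blocks. The increments of the offsets of the clean blocks, starting from zero, have total absolute value at most $2k$. Choosing the clean blocks, the signs of the increments and their sizes gives $|\Gamma|\le2^{8k}2^{8k}2^{10k}\le e^{19k}$.

Under $\PP_0$, the variables $S_1(\gamma),\ldots,S_p(\gamma)$ are independent normalized Rademacher sums. Thus $\EE_0e^{tS_l(\gamma)^2}\le(1-2t)^{-1/2}$ for $0\le t<1/2$. The Chernoff bound for a $\chi^2$ variable \citep[Lemma 1]{LM00} uses only this inequality, and it gives
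$$\PP_0\Big(\sum_l(S_l(\gamma)^2-1)>2\sqrt{px}+2x\Big)\le e^{-x}.$$
Take $x=19k+\log(2/\varepsilon)$ and reject when $\Q^\diamond>2\sqrt{px}+2x$. The type I error is at most $\varepsilon/2$. Since $k<K_\varepsilon p$, the threshold is at most $C'_\varepsilon\sqrt{pk}$.

Under an alternative take $\gamma=\gamma(\pi)\subset\pi$. The signs in coordinate $l$ are independent with mean $\theta_l=(2/\pi)\arcsin\rho_l$, and $|\theta_l|\ge|\rho_l|/2$. Put $\Theta=n|\theta|_2^2\ge C_\varepsilon\sqrt{pk}/4$. The sum $\sum_l(S_l(\gamma)^2-1)$ has mean $(|\gamma|-1)|\theta|_2^2\ge\Theta/4$. Its variance is at most $C(p+\Theta)$, because the centered $S_l(\gamma)$ are independent with bounded fourth moments. For large $C_\varepsilon$, Chebyshev's inequality bounds the type II error by $C(p+\Theta)/\Theta^2\le\varepsilon/2$.
\end{proof}

\begin{proof}[Lower bound]
Let $\tau=c_\varepsilon\tau_*$ and $a=\tau/(np)$. For small $c_\varepsilon$ we have $a\le1/2$. Give $\rho_1,\ldots,\rho_p$ independent uniform values in $\{-\sqrt a,\sqrt a\}$, independently of the alignment. A Gaussian integration shows that the pair densities for $\rho$ and $\rho'$ have inner product
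$$\prod_l(1-\rho_l\rho'_l)^{-1}\le\exp\big(\langle\rho,\rho'\rangle+pa^2\big).$$
Apply Lemma \ref{lem_product} and average over the signs. Two alignments with $x$ common points contribute at most
$$\cosh(ax)^p\,e^{pa^2x}\le\Psi(x):=\exp\Big(2\min\Big\{\frac{\tau x}n,\frac{\tau^2x^2}{n^2p}\Big\}\Big)$$
to the second moment. By \eqref{eq_second}, it suffices to find a prior with $\EE\Psi(|\pi\cap\pi'|)\le1+Cc_\varepsilon$. If $k<8$, the diagonal alignment does this, because $\tau_*\le C\sqrt p$.

For $k\ge8$, use Lemma \ref{lem_prior} with $G=\min(p,\lfloor k/8\rfloor)$ and $M=\lfloor k/(8G)\rfloor$. Define
$$\psi(x)=\min\{x^2/G,\ x/(J+1)\}.$$
Apply Markov's inequality and Lemma \ref{lem_offset} with $\lambda=\min\{x/(64\pi G),\,1/(80(J+1))\}$. This gives $\PP(N\ge x)\le2e^{-\lambda x/4}\le2e^{-c\psi(x)}$. Hence $\EE e^{t\psi(N)}\le1+Ct$ for all $t>0$ below an absolute constant.

It remains to show that $\log\Psi(wN)\le Cc_\varepsilon\psi(N)$. Put $b=\tau w/n\le32\tau/k$, so that $\log\Psi(wN)=2\min(bN,b^2N^2/p)$.
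\begin{itemize}
\item If $p\le k/8$, then $G=p$ and $\tau_*\le Ck/(J+1)$. Thus $b\le Cc_\varepsilon/(J+1)$, which gives the inequality.
\item If $p>k/8$, then $M=1$ and $N\le G$, so $\psi(N)=N^2/G$. Also $\tau_*\le C\sqrt{pk}$, and hence $b^2/p\le Cc_\varepsilon^2/G$. The inequality follows again.
\end{itemize}
Lemma \ref{lem_prior} now gives $\EE\Psi(|\pi\cap\pi'|)\le1+Cc_\varepsilon$. Choosing $c_\varepsilon$ small makes the risk at least $1-\varepsilon$.
\end{proof}

\end{document}
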